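\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{A_{\circ}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Shi regions and simultaneous cores]{A short proof of the correspondence
between Shi regions and simultaneous core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dominant alcove of type $A$ or $C$ is encoded by an abacus diagram on $R$
runners. Armstrong, Hanusa, and Jones, extending work of Fishel and Vazirani,
showed that the alcove is the shortest in its $m$-Shi region exactly when the
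abacus is $(mR+1)$-flush, and the longest exactly when the abacus is
$(mR-1)$-flush.

We give one direct argument for both statements in both types. One implication
comes from walking along the abacus to the next bead, and the other from
rescaling a point of the alcove. The uniqueness of the shortest and longest
alcoves, which the earlier proofs quote, is a by-product.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $m$ be a positive integer. Fishel and Vazirani \cite{FV1,FV2} matched the
dominant regions of the $m$-Shi arrangement of type $A_{n-1}$ with the
$(n,mn+1)$-core partitions, and the bounded ones with the $(n,mn-1)$-cores.
Armstrong, Hanusa, and Jones \cite[Theorem~4.5]{AHJ} put this in a form that
also covers type $C_n$, where the cores are self-conjugate. Their theorem
recognizes the shortest and the longest alcove of a region by a flush condition
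on an abacus diagram. In this paper we prove that theorem from two short lemmas
about integers. The proof needs no descents, no walls of alcoves, and no
previous result on Shi arrangements.

Section~\ref{sec:background} fixes coordinates and compares our argument with
the earlier ones. Section~\ref{sec:abacus} recalls how an abacus labels an
alcove. The proof itself consists of Lemmas~\ref{l:walk} and~\ref{l:dilate} in
Section~\ref{sec:regions}, which together give Theorem~\ref{thm:main}. Two
questions are raised in Section~\ref{sec:questions}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and earlier proofs}\label{sec:background}

We choose coordinates in which the two types look alike. Put
\begin{align*}
R&=n, & V&=\{v\in\R^R: v_1+\cdots+v_R=0\} && \text{in type $A_{n-1}$},\\
R&=2n, & V&=\{v\in\R^R: v_i+v_{R+1-i}=0 \text{ for all } i\} && \text{in type $C_n$},
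\end{align*}
where $R\geq2$. In either case the {\bf positive roots} are the linear functions
$\alpha(v)=v_j-v_i$ on $V$ with $i<j$. In type $C_n$, taking $u_a=v_{R+1-a}$ for
$1\leq a\leq n$ as orthonormal coordinates turns these into the familiar roots
$u_a\pm u_b$ ($a<b$) and $2u_a$.

The hyperplanes $\alpha(v)=k$, for $\alpha$ positive and $k\in\Z$, cut $V$ into
open convex sets called {\bf alcoves}. An alcove $A$ is determined by its
{\bf Shi coordinates} $k_\alpha(A)=\lfloor\alpha(v)\rfloor$, where $v$ is any
point of $A$. These all vanish for the {\bf fundamental alcove} $\A$. The
{\bf length} $\ell(A)$ counts the hyperplanes separating $A$ from $\A$. A point
or set is {\bf dominant} if it lies in the cone $v_1<\cdots<v_R$. For a dominant
alcove,
\begin{equation}\label{eq:length}
\ell(A)=\sum_{\alpha>0}k_\alpha(A).
\end{equation}

The {\bf $m$-Shi arrangement} keeps only the hyperplanes with $-m<k\leq m$, and
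its {\bf regions} are the components of their complement. Hyperplanes with $k<0$
miss the dominant cone. So if $x$ is a point of a dominant alcove, then $v\in V$
lies in the region of $x$ if and only if
\begin{equation}\label{eq:region}
\operatorname{sgn}(v_j-v_i-k)=\operatorname{sgn}(x_j-x_i-k)
\quad\text{for all $i<j$ and $0\leq k\leq m$.}
\end{equation}
As in \cite{AHJ}, a dominant alcove is {\bf $m$-minimal} if every other alcove in
its region is longer, and {\bf $m$-bounded} if every other alcove in its region
is shorter.

The proofs in \cite{FV1} and \cite{AHJ} have three ingredients. The first is the
uniqueness of the extremal alcove of a region, which is quoted. The second is
that extremality can be tested locally: an alcove that cannot be shortened (or
lengthened) inside its region by crossing one wall is extremal in the whole
region. Both papers state this without proof. The third is a rule for reading
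walls from the abacus, obtained in \cite{FV1} from the action on affine roots,
and in \cite{AHJ} from the description of descents by Hanusa and Jones
\cite{HJ}.

The theory behind the first two ingredients is due to Athanasiadis \cite{Ath}
for minimal alcoves, and to Athanasiadis and Tzanaki \cite{AT} for maximal ones.
They encode a region by a chain of filters or ideals in the root poset and
define candidate Shi coordinates by optimizing over decompositions of a root.
They then verify Shi's criterion \cite{Shi87} for these numbers to come from an
alcove. Thiel \cite{Thiel} builds on this to treat the minimal alcoves of all
regions, and Dyer, Fishel, Hohlweg, and Mark \cite{DFHM} treat minimal elements
in arbitrary Coxeter groups by means of posets of short inversions. These works
are more general than ours.

Our proof replaces all three ingredients. We use only the following textbook
facts \cite[Sections~4.2 and~4.5]{Hum}, and only to attach a meaning to the
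statement of the theorem. The affine Weyl group is the semidirect product of the
finite Weyl group and the coroot lattice, it acts simply transitively on
alcoves, and the Coxeter length of $w$ equals $\ell(w\A)$.

Several of our ideas have precedents. Shi coordinates are read from a window in
\cite{Shi99}, and Fayers \cite{Fayers} treats the ends of the runners of an
abacus as the coordinates of a point of an alcove. Viewing type $C_n$ as the
symmetric part of type $A_{2n-1}$ is standard, and Kallipoliti and Tzanaki
\cite{KT} do so for Shi regions. The principle that an extremal alcove is
governed by sums of the inequalities of its region comes from \cite{Ath,AT}. For
$m=1$, Charles \cite{Charles} proves minimality by an induction that splits a
root at an intermediate index, as ours does. We have not seen elsewhere the rule
that finds this index from the flush condition (Lemma~\ref{l:walk}), or the use
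of a dilation in place of a wall crossing (Lemma~\ref{l:dilate}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abacus diagrams}\label{sec:abacus}

An {\bf abacus} declares each integer to be a {\bf bead} or a {\bf gap}, so that
all sufficiently negative integers are beads and all sufficiently large integers
are gaps. It is {\bf $t$-flush} if $e-t$ is a bead for every bead $e$. The
residue classes modulo $R$ are its {\bf runners}. An $R$-flush abacus is
specified by the largest bead on each runner. We list these {\bf defining beads}
as $b=(b_1<\cdots<b_R)$. Thus
\[
\text{the beads are the } b_i-aR\ \ (a\geq0),
\qquad
\text{the gaps are the } b_i+cR\ \ (c\geq1).
\]

For any $b\in\Z^R$, define a point $x(b)\in\R^R$ by
\[
x_i=\frac1R\Big(b_i-\frac{R+1}{2}\Big),
\qquad\text{so that}\qquad
x_j-x_i=\frac{b_j-b_i}{R}.
\]
An $R$-flush abacus $b$ is {\bf balanced} if $x(b)\in V$. This means that
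$\sum b_i=\binom{R+1}{2}$ in type $A$, and that $b_i+b_{R+1-i}=R+1$ in type $C$.
The usual labeling of alcoves by abaci now takes the following form.

\begin{lemma}\label{l:label}
Sending $b$ to the alcove that contains $x(b)$ is a bijection from balanced
$R$-flush abaci to dominant alcoves.
\end{lemma}

\begin{proof}
In our coordinates the affine Weyl group consists of the maps
\[
w\colon v\longmapsto(v_{\pi(1)}+t_1,\ldots,v_{\pi(R)}+t_R),
\]
where $t\in V\cap\Z^R$ and $\pi$ is a permutation, required in type $C$ to
commute with $i\mapsto R+1-i$. Record $w$ by its window $b_i=\pi(i)+Rt_i$. The
windows are exactly the sequences $b$ with one entry on each runner and with
$x(b)\in V$. The point $x(1,2,\ldots,R)$ lies in $\A$, and $w$ carries it to
$x(b)$. By simple transitivity, each alcove contains $x(b)$ for exactly one
window $b$. The alcove is dominant if and only if this window increases.
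\end{proof}

\begin{remark}
In type $C$ the entries in \cite{AHJ,HJ} are named so as to skip the multiples of
$2n+1$. Their entry $t(2n+1)+r$, with $1\leq r\leq 2n$, is our entry $tR+r$. The
diagram is the same, and flush conditions count actual entries, as hook lengths
do. After this renaming, Lemma~\ref{l:label} is the labeling of
\cite[Section~4]{AHJ}: both attach to $b$ the alcove with Shi coordinates
$\lfloor(b_j-b_i)/R\rfloor$.
\end{remark}

\begin{example}\label{ex:label}
The alcove of type $C_2$ called $\bar4\,\bar2\,7\,9$ in \cite{AHJ} has
$b=(-3,-1,6,8)$. At $x(b)$ the positive roots
$v_2-v_1$, $v_3-v_2$, $v_3-v_1$, $v_4-v_1$ take the values
$\frac24,\frac74,\frac94,\frac{11}4$. Its Shi coordinates are therefore
$(0,1,2,2)$.
\end{example}

To obtain a partition from an abacus, read the beads as north steps and the gaps
as east steps along the boundary of a Young diagram \cite[Section~2.7]{JK}. Each
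partition comes from one abacus up to a shift of the entries. Its boxes
correspond to pairs of a gap $g$ and a bead $e>g$, with hook length $e-g$. So the
partition is a {\bf $t$-core}, meaning that it has no hook of length $t$, if and
only if the abacus is $t$-flush. It is an {\bf $(R,t)$-core} if it is both an
$R$-core and a $t$-core.

For an $R$-flush abacus we have $\sum b_i\equiv\binom{R+1}2\pmod R$, and a shift
by one adds $R$ to the sum. Hence each $R$-core has exactly one abacus with
$\sum b_i=\binom{R+1}2$. Conjugating the partition amounts to placing a bead at
$2R+1-g$ for each gap $g$. The new defining beads are the numbers $R+1-b_i$,
which have the same sum. Thus balanced abaci correspond to all $R$-cores in type
$A$, and to the self-conjugate $R$-cores in type $C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal alcoves of the $m$-Shi arrangement}\label{sec:regions}

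Fix a dominant alcove $A$ with abacus $b$, write $x=x(b)$, and let
$\sigma\in\{+1,-1\}$. The first lemma says that a flush condition extends one
half of \eqref{eq:region} from $k\leq m$ to all $k$.

\begin{lemma}\label{l:walk}
Suppose that $b$ is $(mR+\sigma)$-flush, and let $v$ be a point in the region of
$A$. Then for all indices $i,j$ and all integers $k\geq1$,
\[
\sigma(b_j-b_i-kR)>0\quad\Longrightarrow\quad\sigma(v_j-v_i-k)>0.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k\leq m$ the two expressions in parentheses have
the same sign: this is \eqref{eq:region} if $i<j$, and both are negative if
$i\geq j$.

Let $k>m$. Consider the gap $g=b_i+R$ and the bead $f=b_j-(k-1)R$. The hypothesis
says that $\sigma(f-g)>0$. Walk from $g$ to $f$ in steps of $\sigma$, and let $e$
be the first bead encountered. Since $e-\sigma$ is a gap, the flush condition
forces $e+mR$ to be a gap. Hence $e=b_p-(s-1)R$ for some index $p$ and some
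$1\leq s\leq m$. Also $e\neq f$, because $f+mR$ is a bead. So $e$ lies strictly
between $g$ and $f$, that is,
\begin{align*}
\sigma(b_p-b_i-sR)&=\sigma(e-g)>0,\\
\sigma\big(b_j-b_p-(k-s)R\big)&=\sigma(f-e)>0.
\end{align*}
Both $s$ and $k-s$ lie in $\{1,\ldots,k-1\}$. By induction,
$\sigma(v_p-v_i-s)>0$ and $\sigma\big(v_j-v_p-(k-s)\big)>0$. Add these two
inequalities.
\end{proof}

When the flush condition fails, we move $x$ along the line through the origin.

\begin{lemma}\label{l:dilate}
Suppose that $b$ is not $(mR+\sigma)$-flush. Then the region of $A$ contains an
alcove shorter than $A$ if $\sigma=+1$, and an alcove longer than $A$ if
$\sigma=-1$.
\end{lemma}

\begin{proof}
Some bead $b_j-aR$ exceeds some gap $b_i+cR$ by $mR+\sigma$. Hence
$b_j-b_i=kR+\sigma$ with $k=m+a+c>m$, and in particular $i<j$. Choose an
irrational number $\e$ with $1/k<\e<1/m$, and put
\[
y=\frac{R}{R+\sigma\e}\,x .
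\]
Every positive root is positive and irrational at $y$, so $y$ lies in a dominant
alcove $B$. For $p<q$ and $s\in\Z$,
\[
(R+\sigma\e)(y_q-y_p-s)=(b_q-b_p-sR)-\sigma s\e .
\]
The first term on the right is a nonzero integer with the sign of $x_q-x_p-s$.
If $0\leq s\leq m$, then $0\leq s\e<1$, so the second term cannot change this
sign. By \eqref{eq:region}, $B$ lies in the region of $A$. For $(p,q,s)=(i,j,k)$
the right side is $\sigma-\sigma k\e$, and the sign does change. Thus $B\neq A$.

If $\sigma=+1$, the scaling factor is less than $1$, so
$k_\alpha(B)\leq k_\alpha(A)$ for all $\alpha>0$. As $B\neq A$,
Equation~\eqref{eq:length} gives $\ell(B)<\ell(A)$. If $\sigma=-1$, the factor
exceeds $1$ and the inequalities are reversed.
\end{proof}

These two lemmas are the two directions of \cite[Theorem~4.5]{AHJ}.

\begin{theorem}\label{thm:main}
Let $A$ be a dominant alcove of type $A_{n-1}$ or $C_n$, with abacus $b$. Then
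\begin{enumerate}
\item $A$ is $m$-minimal if and only if $b$ is $(mR+1)$-flush;
\item $A$ is $m$-bounded if and only if $b$ is $(mR-1)$-flush.
\end{enumerate}
\end{theorem}

\begin{proof}
The flush conditions are necessary by Lemma~\ref{l:dilate}. For sufficiency, let
$B\neq A$ be an alcove in the region of $A$, and take $v\in B$. Consider a
positive root $\alpha(v)=v_j-v_i$ and put $c=k_\alpha(A)$, so that
$cR<b_j-b_i<(c+1)R$.

If $b$ is $(mR+1)$-flush, then $\alpha(v)>c$, by Lemma~\ref{l:walk} with $k=c$
(or by dominance when $c=0$). Thus $k_\alpha(B)\geq k_\alpha(A)$ for every
$\alpha$. If $b$ is $(mR-1)$-flush, then $\alpha(v)<c+1$, by Lemma~\ref{l:walk}
with $k=c+1$. Thus $k_\alpha(B)\leq k_\alpha(A)$ for every $\alpha$. Since
$B\neq A$, Equation~\eqref{eq:length} shows that $B$ is longer than $A$ in the
first case and shorter in the second.
\end{proof}

\begin{example}
In type $C_2$ with $m=1$, the abacus $b=(-5,0,5,10)$ is $5$-flush, and
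$b_4-b_1>3\cdot4$. To see that $v_4-v_1>3$ on its whole region, walk from the gap
$-1$ toward the bead $2$. We stop at $0=b_2$, which splits the claim into
$v_2-v_1>1$ and $v_4-v_2>2$. A second walk, from $4$ toward $6$, stops at $5=b_3$
and splits the latter into $v_3-v_2>1$ and $v_4-v_3>1$.
\end{example}

\begin{example}\label{ex:dilate}
Return to $b=(-3,-1,6,8)$ from Example~\ref{ex:label}, and let $m=2$. This abacus
is $9$-flush, so its alcove is $2$-minimal. It is not $7$-flush, because
$b_4-b_1=3\cdot4-1$. Dividing the differences $2,7,9,11$ by $4-\e$, where
$\frac13<\e<\frac12$, gives the Shi coordinates $(0,1,2,3)$. This longer alcove
has the $7$-flush abacus $(-4,-1,6,9)$, so it is the $2$-bounded alcove of the
same region.
\end{example}

We did not assume that a region has only one shortest or longest alcove, and we
can now deduce it.

\begin{corollary}\label{c:cores}
In types $A$ and $C$, every dominant region contains an $m$-minimal alcove, and it
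contains an $m$-bounded alcove if and only if it is bounded. Taking the abacus of
this alcove gives bijections
\begin{align*}
\{\text{dominant regions}\}&\longleftrightarrow\{(R,mR+1)\text{-cores}\},\\
\{\text{bounded dominant regions}\}&\longleftrightarrow\{(R,mR-1)\text{-cores}\},
\end{align*}
where in type $C$ the cores are required to be self-conjugate.
\end{corollary}

\begin{proof}
Choose any alcove of least length in a dominant region. Its abacus is
$(mR+1)$-flush by Lemma~\ref{l:dilate}, so it is $m$-minimal by
Theorem~\ref{thm:main}. In the same way, any alcove of greatest length is
$m$-bounded. There are finitely many alcoves of each length, so a greatest length
exists exactly when the region contains finitely many alcoves, that is, when it
is bounded. The bijections now follow from Theorem~\ref{thm:main} and
Section~\ref{sec:abacus}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
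\section{Further questions}\label{sec:questions}

\begin{question}
The dilation in Lemma~\ref{l:dilate} stays in the region because every root takes
a value in $\frac1R\Z\setminus\Z$ at $x$. Lemma~\ref{l:walk} uses more, namely
that every difference of two distinct coordinates is a root. Is there an equally
short walk on the abaci of types $B$ and $D$ from \cite{HJ}?
\end{question}

\begin{question}
Starting from a dominant alcove, one can apply Lemma~\ref{l:dilate} with
$\sigma=+1$ repeatedly, each time to the alcove just obtained. By
Theorem~\ref{thm:main}, this process stops at the $m$-minimal alcove of the
region. If $\e$ is always taken close to $1/m$, can the number of steps be read
from the original core?
\end{question}

\end{document}
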